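\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lema}{Lemma}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eje}{Example}[section]

\title{Concavity of the Lyapunov spectrum from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iommi and Kiwi that determines which linear maps with two branches have a concave Lyapunov spectrum. The spectrum is an affine function, plus a multiple of $1/\alpha$, minus a convex function with a zero of order four. The sign of the multiple decides concavity.
\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov spectrum of an expanding map records the Hausdorff dimension of the set of points with a prescribed rate of expansion. Weiss \cite{w} showed that for compact conformal repellers it is real analytic. It need not be concave. This was observed for the Gauss and R\'enyi maps in \cite{ks,io}, and Iommi and Kiwi \cite{ik} then discovered that two affine branches are enough. They also found the exact values of the slopes at which concavity is lost. The purpose of this note is to read their threshold off the Taylor series of the entropy.

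We work in the setting of \cite{ik}. Let $I_1,\dots,I_n$, with $n\ge 2$, be disjoint closed subintervals of $[0,1]$. A {\sf cookie-cutter map} is a $C^{1+\epsilon}$ map $T:\bigcup_i I_i\to[0,1]$ with $|T'|>1$ that sends each $I_i$ onto $[0,1]$. It is {\sf linear} if all its branches are affine. Its {\sf repeller} is $\Lambda=\bigcap_{j\ge0}T^{-j}[0,1]$, and its {\sf Lyapunov spectrum} is
\[
L(\alpha)=\dim_H J_\alpha,\qquad
J_\alpha=\Big\{x\in\Lambda:\lim_{j\to\infty}\frac1j\log|(T^j)'(x)|=\alpha\Big\},
\]
defined on the interval $[\alpha_{\min},\alpha_{\max}]$ where $J_\alpha\neq\emptyset$. The main result is the following.

\begin{introtheorem}[Iommi--Kiwi]\label{A}
Let $T$ be the linear cookie-cutter map given by $T(x)=ax$ on $I_1=[0,1/a]$ and by $T(x)=bx+1-b$ on $I_2=[1-1/b,1]$, where $1<a<b$. Its spectrum $L$ is concave on $[\log a,\log b]$ precisely when
\[
\frac{\log b}{\log a}\le\frac{\sqrt{2\log2}+1}{\sqrt{2\log2}-1}.
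\]
\end{introtheorem}

The earlier proofs known to us control the zeros of $L''$ over the whole interval. Iommi and Kiwi prove that these zeros are transversal away from the midpoint, follow them as the slopes vary, and treat the limit $b\to a$ by a separate estimate. Jenkinson, Pollicott and Vytnova \cite[Section 3]{jpv} recover the theorem while proving that $L''$ has at most two zeros. Ma \cite[Sections 3 and 4]{ma} writes $\alpha^3L''$ in terms of the pressure, differentiates a third time and factors the result. For two slopes this derivative has a single zero, which also leads to Theorem~\ref{A}. These last two works are the closest to this note. They go on to count inflection points, which we do not do.

Our proof starts from the same classical closed formula for $L$, and rewrites it as the identity \eqref{key} below. One coefficient in that identity changes sign at the threshold. Up to and including the threshold every term is concave, so $L$ does not have to be differentiated at all. Beyond the threshold it suffices to look at the midpoint. In neither case are there zeros or extrema of $L''$ to locate. The two ingredients are standard: the Taylor series of the binary entropy, and the convexity of a square divided by a positive affine function \cite[Section 3.1.5]{bv}. What appears to be new is their combination in \eqref{key}. We also include a direct proof of the closed formula, so that Theorem~\ref{A} is obtained without thermodynamic formalism.

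For completeness we treat the other two results of \cite{ik} as well. For a cookie-cutter map $T$, denote the {\sf topological pressure} of $-t\log|T'|$ by $P(t)$, and put
\[
\alpha(t)=-P'(t),\qquad \sigma^2(t)=P''(t).
\]
Let $t_d$ be the unique zero of $P$ and let $\alpha_d=\alpha(t_d)$.

\begin{introtheorem}[Iommi--Kiwi]\label{B}
The spectrum of any cookie-cutter map is concave on $[\alpha_{\min},\alpha_d]$. It is concave on all of $[\alpha_{\min},\alpha_{\max}]$ precisely when
\[
\sigma^2(t)\le\frac{\alpha(t)^2}{2P(t)}\qquad\text{for every } t<t_d.
\]
\end{introtheorem}

The December 2008 version of \cite{ik} states this with a strict inequality. Example~\ref{equality} shows that equality has to be allowed.

\begin{introcorollary}[Iommi--Kiwi]\label{C}
For a linear cookie-cutter map with slopes $m_1,\dots,m_n$, set $S_j(t)=\sum_i|m_i|^t(\log|m_i|)^j$. The spectrum is concave precisely when
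\[
2\log S_0(t)\left(\frac{S_2(t)S_0(t)}{S_1(t)^2}-1\right)\le1\qquad\text{for every }t\in\mathbb R.
\]
\end{introcorollary}

Section~\ref{two} contains the entire proof of Theorem~\ref{A}. Theorem~\ref{B} and Corollary~\ref{C} are proved in Sections~\ref{nonlinear} and~\ref{linear}. There the arguments of \cite{ik} were already brief, and we only condense them.

\section{Two linear branches}\label{two}

In this section $T$ is the map of Theorem~\ref{A}. We center the domain of $L$ by writing
\[
\alpha=\delta(c+u),\quad -1\le u\le1,\qquad\text{where}\quad
\delta=\frac{\log b-\log a}{2},\quad c=\frac{\log b+\log a}{\log b-\log a}>1.
\]
Since $2\log2>1$, the inequality in Theorem~\ref{A} is equivalent to
\[
c^2\ge2\log2.
\]
With $p=(1-u)/2$ and $q=(1+u)/2$ we have $\alpha=p\log a+q\log b$. Let
\[
H(u)=-p\log p-q\log q\qquad(0\log0=0).
\]

We first recall the closed formula for $L$. It is of Besicovitch--Eggleston type, and the argument is Billingsley's \cite{bi}. We use the following basic fact \cite[Proposition 2.3]{fa}: if $\nu$ is a finite Borel measure on $\mathbb R$ whose local dimension $\lim_{r\to0}\log\nu(B(x,r))/\log r$ equals $d$ at every point of a Borel set $E$, then $\dim_HE\le d$, with equality if $\nu(E)>0$.

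\begin{lema}\label{formula}
For every $u\in[-1,1]$ we have $L(\alpha)=H(u)/\alpha$.
\end{lema}

\begin{proof}
Given $x\in\Lambda$, let $C_j$ be the cylinder interval of generation $j$ that contains $x$, and let $k_j$ count the indices $0\le i<j$ with $T^ix\in I_1$. Then $|C_j|^{-1}=(T^j)'(x)=a^{k_j}b^{j-k_j}$, so $x\in J_\alpha$ if and only if $k_j/j\to p$.

For $0<s<1$ let $\nu_s$ be the Bernoulli measure on $\Lambda$ with $\nu_s(C_j)=s^{k_j}(1-s)^{j-k_j}$. If $\gamma>0$ is the length of the gap between $I_1$ and $I_2$, then closed balls satisfy $\Lambda\cap B(x,\gamma|C_j|)\subset C_j\subset B(x,|C_j|)$. Also $|C_{j+1}|\ge|C_j|/b$. Hence the local dimension of $\nu_s$ at every $x\in J_\alpha$ is
\[
\lim_{j\to\infty}\frac{\log\nu_s(C_j)}{\log|C_j|}=\frac{-p\log s-q\log(1-s)}{\alpha}.
\]
If $0<p<1$, take $s=p$ and note that $\nu_p(J_\alpha)=1$ by the strong law of large numbers. If $p\in\{0,1\}$, let $s\to p$ to get $\dim_HJ_\alpha=0$.
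\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The function $\log2-H(u)$ is the even part of
\[
(1+u)\log(1+u)=u+\sum_{j\ge2}\frac{(-u)^j}{j(j-1)},
\]
and this series converges uniformly on $[-1,1]$. Thus
\[
H(u)=\log2-\frac{u^2}{2}-\sum_{k\ge2}\frac{u^{2k}}{2k(2k-1)}.
\]
Divide by $c+u$, using $-u^2=(c-u)(c+u)-c^2$. By Lemma~\ref{formula},
\begin{equation}\label{key}
\delta L(\alpha)=\frac{c-u}{2}+\frac{2\log2-c^2}{2(c+u)}
-\sum_{k\ge2}\frac{1}{2k(2k-1)}\cdot\frac{u^{2k}}{c+u}.
\end{equation}
Each of the functions
\[
\frac{u^{2k}}{c+u}=\max_{s\ge0}\big(2s|u|^k-s^2(c+u)\big)
\]
is a maximum of convex functions of $u$, and so is convex on $[-1,1]$.

If $c^2\ge2\log2$, then the second term in \eqref{key} is concave. Hence $L$ is a sum of concave functions.

If $c^2<2\log2$, note that the sum over $k$ is analytic near $u=0$ and is $O(u^4)$. The second derivative of \eqref{key} with respect to $u$ at $u=0$ is therefore $(2\log2-c^2)/c^3>0$, and $L$ is not concave.
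\end{proof}

The proof explains the value of the threshold. It is the one obtained by replacing the entropy with its osculating parabola $\log2-u^2/2$ at the measure of maximal entropy. The higher terms favor concavity everywhere, but contribute no curvature at that point.

\begin{eje}
Take $a=e$ and recall that $2\log2=1.386\ldots$. For $b=e^{12}$ we have $c^2=(13/11)^2=1.396\ldots$, so the spectrum is concave. For $b=e^{13}$ we have $c^2=(7/6)^2=1.361\ldots$, so it is not.
\end{eje}

\section{The general case}\label{nonlinear}

Now let $T$ be any cookie-cutter map. If $\log|T'|$ is cohomologous to a constant on $\Lambda$, then the domain of $L$ is a point, $\sigma^2\equiv0$, and Theorem~\ref{B} is trivial. Otherwise we use two standard results. First, $P$ is real analytic with $P'<0<P''$, and $t\mapsto\alpha(t)$ is a decreasing diffeomorphism from $\mathbb R$ onto $(\alpha_{\min},\alpha_{\max})$ \cite{pp,w}. Second, for $\alpha\in[\alpha_{\min},\alpha_{\max}]$,
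\[
L(\alpha)=\frac{h(\alpha)}{\alpha},\qquad\text{where}\quad h(\alpha)=\inf_{t\in\mathbb R}\big(P(t)+t\alpha\big).
\]
See \cite{w} for this formula, and \cite{flw} for its variational form, which includes the endpoints.

\begin{proof}[Proof of Theorem~\ref{B}]
As an infimum of affine functions, $h$ is concave and upper semicontinuous, hence continuous on $[\alpha_{\min},\alpha_{\max}]$. It is therefore enough to find the sign of $L''$ in the interior. At $\alpha=\alpha(t)$ we have $h=P(t)+t\alpha$, which gives $h'=t$ and $h''=-1/\sigma^2(t)$. Consequently
\begin{equation}\label{second}
\alpha^3L''(\alpha)=2(h-\alpha h')+\alpha^2h''=2P(t)-\frac{\alpha(t)^2}{\sigma^2(t)}.
\end{equation}
If $\alpha\le\alpha_d$, then $t\ge t_d$ and $P(t)\le0$, so \eqref{second} is negative. If $t<t_d$, then $P(t)>0$, and \eqref{second} is non-positive exactly when $\sigma^2(t)\le\alpha(t)^2/(2P(t))$.
\end{proof}

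\begin{eje}[Equality in Theorem~\ref{B}]\label{equality}
In Section~\ref{two} take $a=e$ and choose $b$ with $c^2=2\log2$. The spectrum is concave by Theorem~\ref{A}. From $P(t)=\log(a^{-t}+b^{-t})$ we get $P(0)=\log2$, $\alpha(0)=\delta c$ and $\sigma^2(0)=\delta^2$. Thus $0<t_d$ and $\sigma^2(0)=\alpha(0)^2/(2P(0))$.
\end{eje}

\section{The linear case}\label{linear}

When the branches are affine the pressure is explicit, and it only remains to substitute.

\begin{proof}[Proof of Corollary~\ref{C}]
By Theorem~\ref{B}, concavity is equivalent to $2P\sigma^2/\alpha^2\le1$ on all of $\mathbb R$, since this inequality is automatic where $P\le0$. Here $P(-t)=\log S_0(t)$ and $S_j'=S_{j+1}$, so
\[
\alpha(-t)=\frac{S_1(t)}{S_0(t)},\qquad
\frac{\sigma^2(-t)}{\alpha(-t)^2}=\frac{S_2(t)S_0(t)}{S_1(t)^2}-1.\qedhere
\]
\end{proof}

\begin{thebibliography}{FLW}

\bibitem[Bi]{bi} P. Billingsley, \emph{Ergodic Theory and Information}, Wiley, New York, 1965.

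\bibitem[BV]{bv} S. Boyd and L. Vandenberghe, \emph{Convex Optimization}, Cambridge University Press, Cambridge, 2004.

\bibitem[Fa]{fa} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, Chichester, 1997.

\bibitem[FLW]{flw} D.-J. Feng, K.-S. Lau and J. Wu, \emph{Ergodic limits on the conformal repellers}, Adv. Math. \textbf{169} (2002), 58--91.

\bibitem[Io]{io} G. Iommi, \emph{Multifractal analysis of the Lyapunov exponent for the backward continued fraction map}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 211--232.

\bibitem[IK]{ik} G. Iommi and J. Kiwi, \emph{The Lyapunov spectrum is not always concave}, J. Stat. Phys. \textbf{135} (2009), 535--546; arXiv:0812.1936.

\bibitem[JPV]{jpv} O. Jenkinson, M. Pollicott and P. Vytnova, \emph{How many inflections are there in the Lyapunov spectrum?}, Comm. Math. Phys. \textbf{386} (2021), 1383--1411; arXiv:2002.07781.

\bibitem[KS]{ks} M. Kesseb\"ohmer and B. O. Stratmann, \emph{A multifractal analysis for Stern--Brocot intervals, continued fractions and Diophantine growth rates}, J. Reine Angew. Math. \textbf{605} (2007), 133--163.

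\bibitem[Ma]{ma} L. Ma, \emph{Counting the Lyapunov inflections in piecewise linear systems}, arXiv:2005.10967.

\bibitem[PP]{pp} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem[We]{w} H. Weiss, \emph{The Lyapunov spectrum for conformal expanding maps and Axiom-A surface diffeomorphisms}, J. Stat. Phys. \textbf{95} (1999), 615--632.

\end{thebibliography}

\end{document}
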